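\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Complete conformal metrics with prescribed $Q$-curvature outside a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be any Riemannian manifold of even dimension $n\ge 4$ and let $f$ be any smooth function on $M$. We prove that $f$ is the $Q$-curvature of a complete conformal metric on $M\setminus E$, for a suitable closed set $E$ of Hausdorff dimension zero. The set $E$ can be made null for any given Hausdorff gauge. If $g$ is complete, the new metric can be made uniformly close to $g$ outside a family of balls of arbitrarily small total diameter. On $S^n$, the complement of a Baire-generic compact set carries complete conformal metrics of constant positive, zero and negative $Q$-curvature. Thus in the critical dimension the sign of $Q$ does not restrict the dimension of the singular set, in contrast with scalar curvature and with the known results for $Q$ under a scalar curvature bound.
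\end{abstract}

\textsc{Keywords:} $Q$-curvature, GJMS operators, complete conformal metrics, singular sets.

\section{Introduction and statement of the main theorems}

Let $(M,g)$ be a connected Riemannian manifold without boundary, of even dimension $n=2m\ge4$, and let $f\in C^\infty(M)$. This paper concerns the equation
\begin{equation}\label{eq}
Pu+Q_g=fe^{nu}\quad\text{in }M\setminus E,
\end{equation}
where $E\subset M$ is closed, under the requirement
\begin{equation}\label{compl}
g_u:=e^{2u}g\ \text{ is complete on }M\setminus E.
\end{equation}
Here $P$ is the critical GJMS operator of $g$ and $Q_g$ is Branson's $Q$-curvature, see \cite{GJMS}, \cite{Bra}, \cite{FG}. Equation \eqref{eq} says that $Q_{g_u}=f$. We only use that $P$ is a formally self-adjoint differential operator with smooth coefficients and leading part $(-\Delta_g)^m$, and that $P1=0$. The round sphere has $Q\equiv(n-1)!$, and on $\R^n$ the equation reads $(-\Delta)^mu=fe^{nu}$.

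If completeness is not required, the model case $f\equiv(n-1)!$ on $\R^n$ has been studied in depth. Lin \cite{Lin} proved that in dimension $4$ a finite-volume solution has at most the volume of the sphere. Martinazzi \cite{Mar} discovered that there is no such bound in dimension $6$, and his result was completed as follows.

\medskip
\noindent{\bf Theorem A (Huang--Ye \cite{HY}, Hyder \cite{Hyd}).} {\it For $n\ge6$ even and every $V>0$ there is a conformal metric on $\R^n$ with $Q\equiv(n-1)!$ and volume $V$.}
\medskip

None of these metrics is complete, because of the following obstruction.

\medskip
\noindent{\bf Theorem B (M. Li \cite{Li}).} {\it If $f>0$ and $x\cdot\nabla f\ge-\frac n2f$ on $\R^n$, then $f$ is not the $Q$-curvature of a complete conformal metric with finite total $Q$-curvature.}
\medskip

Complete solutions on $\R^n$ do exist if $f$ is positive somewhere and $f=O(|x|^{-l})$ with $l>n/2$, by Li and Ma \cite{LM}. For more general singular sets, the following theorem extends work of Chang, Qing and Yang \cite{CQY}.

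\medskip
\noindent{\bf Theorem C (Ma--Qing \cite{MQ}).} {\it Let $M$ be closed and $n=4$. If $g_u$ is complete on $M\setminus E$, has non-negative scalar curvature, and the negative part of its $Q$-curvature is integrable, then $E$ is finite.}
\medskip

Jiang, Li and Wang \cite{JLW} proved Bonnet--Myers type theorems in dimension $4$, again combining lower bounds on $Q$ and on the scalar curvature.

For scalar curvature the analogue of \eqref{eq}--\eqref{compl} is the singular Yamabe problem, in which the sign of the curvature constrains the size of $E$. On $S^n$, non-negative scalar curvature forces $\dim_HE\le\frac{n-2}2$ \cite{SY}, and constant negative scalar curvature forces $\dim_HE\ge\frac{n-2}2$ \cite{LN}. A dimension threshold also appears in the construction of Hyder and Sire \cite{HS} for the fourth order $Q$-curvature in dimension at least $5$. In dimension $2$, where $Q$ is the Gaussian curvature, \eqref{eq}--\eqref{compl} with $f\equiv 1$ has no solution on a non-compact surface.

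One is led to ask which of these restrictions are due to the critical $Q$-curvature itself. We show that, once a very small set may be removed, every function is admissible on every manifold and in every conformal class. A \emph{gauge} is a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$, and $\mathcal H^h$ is the associated Hausdorff measure.

\begin{trm}\label{main}
Let $(M,g)$ be complete, compact or not, of even dimension $n\ge4$. Let $f\in C^\infty(M)$, let $h$ be a gauge and let $\delta>0$. Then there are a non-empty closed set $E\subset M$ without isolated points, with
$$\dim_HE=0,\qquad\mathcal H^h(E)=0,$$
and a solution $u\in C^\infty(M\setminus E)$ of \eqref{eq}--\eqref{compl}. Moreover $|u|\le\delta$ outside a countable union of balls whose radii add up to at most $\delta$.
\end{trm}

Every conformal class contains a complete metric \cite{NO}, so the assumption on $g$ only matters for the last assertion. If $M$ is closed, $E$ is a Cantor set. For example, $S^4$ minus a Cantor set of dimension zero carries a complete conformal metric with $Q\equiv6$. To our knowledge this case is already new. It shows that the scalar curvature assumption in Theorem C cannot be dropped, even when $Q$ is a positive constant.

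Theorem \ref{main} is proved by iterating a single step. Set
$$\D(u):=Pu+Q_g-fe^{nu},\qquad L_u:=P-nfe^{nu}.$$
Let $u\in C^\infty(M)$ and let $U\subset M$ be open and non-empty, with compact complement. We call the pair $(u,U)$ \emph{admissible} if $\supp\D(u)\subset U$ and no non-zero solution of $L_u\varphi=0$ on $M$ vanishes on $U$. The pair $(0,M)$ is always admissible. A set $F\subset U$ is \emph{$s$-dense} if every point of $U$ is within distance $s$ of $F$.

\begin{trm}\label{step}
Let $M$ be closed, let $(u,U)$ be admissible and let $\ve>0$. There is $s>0$ with the following property. For every finite $s$-dense set $F\subset U$ and every $\rho_0>0$ there are $u'\in C^\infty(M)$ and radii $0<a_p<a_p'<a_p''<\rho_0$, $p\in F$, such that:
\begin{itemize}
\item[(i)] The balls $\overline B(p,a_p'')$ are pairwise disjoint and contained in $U$, and $(u',U')$ is admissible, where $U':=\bigcup_{p\in F}B(p,a_p)$.
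\item[(ii)] $|u'-u|\le\ve$ outside a finite union of balls centered in $U$ whose radii add up to at most $\ve$.
\item[(iii)] Every curve in $A_p:=\overline B(p,a_p'')\setminus B(p,a_p')$ joining the two boundary spheres has $g_{u'}$-length at least $c_n(1+|f(p)|)^{-1/n}$, where $c_n>0$ depends only on $n$. Moreover $\vol_{g_{u'}}(A_p)\ge1$.
\end{itemize}
\end{trm}

In words, the failure of the equation can be confined to arbitrarily small balls, each surrounded by a shell of definite width. The freedom in the choice of $F$ also shows that the singular sets obtained are typical. Let $\mathcal K(M)$ be the space of non-empty compact subsets of $M$ with the Hausdorff distance $d_H$.

\begin{trm}\label{generic}
Let $M$ be closed, of even dimension $n\ge4$, and assume that no non-zero element of $\ker P$ vanishes on a non-empty open set. For every $f\in C^\infty(M)$, the sets $E$ for which \eqref{eq}--\eqref{compl} is solvable form a residual subset of $\mathcal K(M)$. In particular, for a generic compact set $E\subset S^n$ and every $\lambda\in\R$, there is a complete conformal metric on $S^n\setminus E$ with $Q\equiv\lambda$.
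\end{trm}

The assumption holds if $\ker P$ consists of the constants, as on $S^n$, or if $g$ is real analytic.

The proof has three sources. First, as in Runge's theorem, we replace the error $\D(u)$ by a sum of small point masses. This gives a solution with many conical points (for conical metrics see \cite{FM}, \cite{JSY}). Second, the large-volume solutions of \cite{Mar} and \cite{HY} are obtained by letting a radial polyharmonic function lift $u$ to the level where the nonlinearity acts. We use this mechanism around each conical point, with a small multiple of $|x|^{-2}$, which is $m$-harmonic in $\R^{2m}\setminus\{0\}$ exactly when $m\ge2$. The key point is that the lifting can be stopped at a level where the shell already has a definite width, while the linearized equation is still controlled by Hardy's inequality. Third, obtaining completeness from infinitely many nested barriers is a scheme from the theory of minimal surfaces, see \cite{Nad} and, for Cantor ends, \cite{For}.

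\section{Proof of Theorem \ref{step}}

In this section $M$ is closed. For $p\in M$ we write $r=d_g(\cdot,p)$, and $\chi_p$ is a radial cut-off function equal to $1$ near $p$ and supported in a small ball. On radial functions in $\R^n\setminus\{0\}$ one has $(-\Delta)^m=r^{-n}\A$, where
$$\A:=(-1)^m\prod_{k=0}^{m-1}\big((r\partial_r)^2-4k^2\big).$$
In normal coordinates at $p$, the coefficients of order $n$ of $P-(-\Delta)^m$ vanish at $p$. Hence for radial $\varphi$ and small $r>0$
\begin{equation}\label{rad}
|P\varphi-r^{-n}\A\varphi|\le Cr^{1-n}\sum_{j=0}^n|(r\partial_r)^j\varphi|.
\end{equation}
For the same reason, in the sense of distributions,
\begin{equation}\label{fund}
P\Big(\chi_p\log\frac1r\Big)=\kappa\delta_p+e_p,\qquad|e_p|\le Cr^{1-n},
\end{equation}
where $\kappa>0$ is the constant with $(-\Delta)^m\log\frac1{|x|}=\kappa\delta_0$ in $\R^n$. We shall use the embeddings $H^m(M)\subset L^q(M)$ for all $q<\infty$ and $H^n(M)\subset C^1(M)$.

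\begin{lemma}\label{cone}
Let $(u,U)$ be admissible and $\ve>0$. There is $s>0$ such that for every finite $s$-dense set $F\subset U$ there is $v\in C^\infty(M\setminus F)$ with the following properties.
\begin{itemize}
\item[(a)] $\D(v)=0$ in $M\setminus F$. Near each $p\in F$ we have $v=\gamma_p\log\frac1r+v_p$, with $|\gamma_p|\le\frac14$ and $v_p\in C^{0,1/2}$.
\item[(b)] If $\varphi\in H^m(M)$ solves $L_v\varphi=0$ in $M$ and vanishes on $F$, then $\varphi\equiv0$.
\item[(c)] $|v-u|\le\ve$ outside a finite union of balls centered in $F$ whose radii add up to at most $\ve$.
\end{itemize}
\end{lemma}

By (a) we have $e^{nv}\in L^3(M)$. So the function $\varphi$ in (b) lies in $H^n(M)$ and is continuous.

\begin{proof}
Constants in this proof do not depend on $s$ or $F$. Put $\mu=\D(u)$ and $N=\ker L_u$. By admissibility there are $q_1,\dots,q_k\in U$, $k=\dim N$, such that evaluation at these points is an isomorphism $N\to\R^k$. The inverse $G$ of $L_u$ on $N^\perp$, extended by zero on $N$, is a pseudodifferential operator of order $-n$. Its kernel therefore satisfies (see \cite[Chapter 7]{Tay})
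$$|G(x,y)|\le C\Big(1+\log^+\frac1{d_g(x,y)}\Big),\qquad|\nabla_yG(x,y)|\le\frac C{d_g(x,y)}.$$

Let $F_0$ be a maximal $s$-separated subset of $F$. Then $\#F_0\le Cs^{-n}$, and $U$ can be partitioned into Borel sets $\Sigma_p\subset\overline B(p,2s)$, $p\in F_0$. Define
$$\nu:=\sum_{p\in F_0}\Big(\int_{\Sigma_p}\mu\,dV_g\Big)\delta_p,\qquad\omega(x):=1+\log^+\frac1{\dist(x,F_0)}.$$
Choose $q_l'\in F_0$ within distance $2s$ of $q_l$. For small $s$, evaluation at the $q'_l$ is an isomorphism $N\to\R^k$ with uniformly bounded inverse. Given a finite measure $\sigma$, let $b(\sigma)\in\R^k$ be the vector for which $\sigma+\sum_l b_l\delta_{q_l'}$ annihilates $N$. Set
$$S\sigma:=G\Big(\sigma+\sum_l b_l\delta_{q_l'}\Big),\qquad\text{so that}\quad L_uS\sigma=\sigma+\sum_l b_l\delta_{q_l'}.$$
We claim that, for $\theta\in L^2(M)$,
\begin{equation}\label{Sest}
|b(\theta)|\le C\|\theta\|_{L^2},\quad|S\theta|\le C\|\theta\|_{L^2}\,\omega,\qquad|b(\nu-\mu)|\le Cs,\quad|S(\nu-\mu)|\le C_1s\,\omega.
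\end{equation}
The first two bounds are immediate, and the third holds because the elements of $N$ are Lipschitz. For the fourth, write
$$G(\nu-\mu)(x)=\sum_{p\in F_0}\int_{\Sigma_p}\big(G(x,p)-G(x,y)\big)\mu(y)\,dV_g(y).$$
The terms with $d_g(x,p)>4s$ contribute at most $Cs\int_Md_g(x,y)^{-1}dV_g(y)\le Cs$. There are boundedly many other terms, and each is at most $Cs^n(\omega(x)+|\log s|)$. This proves \eqref{Sest}.

The set where $\dist(\cdot,F_0)<se^{-\tau}$ has volume at most $Ce^{-n\tau}$ for $\tau\ge0$. Hence, for small $s$,
\begin{equation}\label{omega}
\|\omega^2e^{2nC_1s\omega}\|_{L^2}\le C|\log s|^2.
\end{equation}
Let $\mathcal N(z):=fe^{nu}(e^{nz}-1-nz)$. Consider the map
$$z\mapsto S(\nu-\mu)+S\mathcal N(z)$$
on the set $\{|z|\le2C_1s\omega\}$, with the norm $\sup|z|/\omega$. By \eqref{Sest} and \eqref{omega}, the second term has norm at most $Cs^2|\log s|^2$ and Lipschitz constant at most $Cs|\log s|^2$. So for small $s$ there is a fixed point $z$. The function $v:=u+z$ satisfies
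$$\D(v)=\mu+L_uz-\mathcal N(z)=\sum_{p\in F_0}\beta_p\delta_p,\qquad|\beta_p|\le Cs,$$
and it is smooth outside $F_0$ by elliptic regularity.

We have $z=\sum_p\beta_pG(\cdot,p)+G(\mathcal N(z)-\mu)$, and the last term is in $C^1$. By \eqref{fund}, the function $G(\cdot,p)-\kappa^{-1}\chi_p\log\frac1r$ is mapped by $L_u$ into $L^{q_0}$, where $q_0=\frac{2n}{2n-1}$. It therefore belongs to $W^{n,q_0}\subset C^{0,1/2}$. This gives (a), with $\gamma_p=\beta_p/\kappa$ for $p\in F_0$ and $\gamma_p=0$ otherwise.

Outside the balls $B(p,s^{n+1})$, $p\in F_0$, we have $|z|\le Cs|\log s|$. The radii of these balls add up to at most $Cs$. This gives (c).

Suppose that (b) fails for a sequence $s_i\to0$, with sets $F_i$, functions $v_i$, and solutions $\varphi_i$ normalized by $\max|\varphi_i|=1$. By \eqref{omega}, $e^{nv_i}\to e^{nu}$ in $L^2$. Thus $\varphi_i$ is bounded in $H^n$, and a subsequence converges uniformly to some $\varphi\in N\setminus\{0\}$. Since $\varphi_i=0$ on the $s_i$-dense set $F_i$, we get $\varphi=0$ on $U$. This contradicts admissibility.
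\end{proof}

\noindent\emph{Proof of Theorem \ref{step} (completed).} Take $s$ from Lemma \ref{cone}, applied with $\ve/2$, and fix $F$ and the corresponding $v$. From now on constants may depend on $F$ and $v$, but not on the parameter $\Lambda$, which will tend to infinity. Put $d:=\dist(\cdot,F)$ and choose the cut-offs $\chi_p$ with supports so small that $d=r$ on $\supp\chi_p$.

\medskip
\noindent\emph{Step 1: The approximate solution.} Let $c_1=c_1(n)$ be the constant of Lemmas \ref{ode} and \ref{hardy} below. For $p\in F$ define $\ell_p$ and $\rho_p$ by
\begin{equation}\label{rho}
\ell_p^n=\frac{c_1}{1+|f(p)|},\qquad\rho_p^{1-\gamma_p}e^{v_p(p)+\Lambda}=\ell_p\Lambda.
\end{equation}
For large $\Lambda$ we have $e^{-2\Lambda}\le\rho_p\le e^{-3\Lambda/4}$. Near $p$ we use the variable $t=\log(r/\rho_p)$, so that $r\partial_r=\partial_t$, and we often drop the index $p$. Set
$$M_j:=M\setminus\bigcup_{p\in F}\overline B(p,\rho_pe^{j/\Lambda}),\qquad j=0,1.$$
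The function $\Lambda e^{-2t}=\Lambda\rho^2r^{-2}$ is annihilated by $\A$, because $m\ge2$. By \eqref{rho},
\begin{equation}\label{Theta}
r\exp\Big(\gamma\log\frac1r+v_p(p)+\Lambda e^{-2t}\Big)=\Theta(t):=\ell\Lambda\exp\big((1-\gamma)t-\Lambda(1-e^{-2t})\big).
\end{equation}
Lemma \ref{ode} provides functions $\eta_p(t)$ and $\xi_p(t)$ on $[0,1]$, with zero Cauchy data at $t=1$, such that
$$\A\eta=f(p)\Theta^ne^{n\eta},\qquad\A\xi=nf(p)\Theta^ne^{n\eta}\Big(\xi+\log\frac1r\Big),$$
$$|\eta|\le1,\qquad|\eta^{(j)}|\le C\Lambda^j,\qquad|\xi^{(j)}|\le C\Lambda^{j+1}\qquad(0\le j\le n).$$
We extend them by zero for $t>1$, and define the following functions in $W^{n,\infty}(M_0)$:
$$\tilde u:=v+\sum_{p\in F}\big(\chi_p\Lambda e^{-2t}+\eta_p\big),\qquad\psi_p:=\chi_p\log\frac1r+\xi_p.$$
Note that $|\psi_p|\le C\Lambda$. Write $\tilde L:=L_{\tilde u}$ and
$$V:=nfe^{nv},\qquad\tilde V:=nfe^{n\tilde u},\qquad\sigma_p:=e_p-V\chi_p\log\frac1r\in L^{q_0}(M).$$
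Let $W:=nf(p)r^{-n}\Theta^ne^{n\eta}$ on each collar $\{0<t<1\}$, and $W:=0$ elsewhere.

For a function $\theta$ on $M_0$ put $\|\theta\|_*:=\sup_{M_0}d^n|\theta|$. We call $\theta$ \emph{negligible} if $\|\theta\|_*\le C\Lambda^Ce^{-\Lambda/3}$. We claim that
\begin{equation}\label{negl}
\tilde V-V-W,\qquad\D(\tilde u),\qquad\tilde L\psi_p-\sigma_p\qquad\text{are negligible.}
\end{equation}

To prove this for the first function, we distinguish three regions near $p$.
\begin{itemize}
\item If $0<t<1$, then \eqref{Theta}, the bound $\Theta\le C\Lambda$ and the H\"older continuity of $v_p$ and $f$ give $r^n|\tilde V-W|\le C\Lambda^n\rho^{1/2}$. Also $r^n|V|\le C\rho^{3n/4}$.
\item If $t\ge1$ and $r\le\rho^{1/2}$, then by \eqref{rho}
$$re^v\le re^{\tilde u}\le C\rho^{(1-\gamma)/2}e^{\Lambda/e^2}\le C\Lambda^{1/2}e^{-\Lambda/3}.$$
\item If $r\ge\rho^{1/2}$, then $0\le\tilde u-v\le\Lambda\rho$, and $r^ne^{nv}$ is bounded.
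\end{itemize}
Outside the supports of the $\chi_p$ we have $\tilde u=v$. So $\tilde V-V-W$ is negligible.

By \eqref{rad}, the functions $P(\chi_p\Lambda e^{-2t})$ are negligible. Near $p$ the same holds for $P\eta_p-W/n$ and for $P\xi_p-W\psi_p$. Since $\D(v)=0$ on $M_0$, we have
$$\D(\tilde u)=P(\tilde u-v)-\frac1n(\tilde V-V),$$
which is therefore negligible. Finally, by \eqref{fund},
$$\tilde L\psi_p-\sigma_p=(P\xi_p-W\psi_p)-V\xi_p-(\tilde V-V-W)\psi_p\quad\text{in }M_0,$$
and each of the three terms is negligible. This proves \eqref{negl}. In particular $\|\tilde V\|_*\le C\Lambda^n$ and $\|\tilde L\psi_p\|_*\le C$.

\medskip
\noindent\emph{Step 2: The linear problem.} Let $H:=H^m_0(M_0)$, with the norm $\|\varphi\|^2=\|\nabla^m\varphi\|_{L^2}^2+\|\varphi\|_{L^2}^2$. We extend the elements of $H$ by zero to $M$.

Since $d\ge e^{-2\Lambda}$ on $M_0$, we have $\|d^{-n}\|_{L^q(M_0)}\le C_qe^{2n(1-1/q)\Lambda}$ for $q>1$. Taking $q$ close to $1$ and using the H\"older and Sobolev inequalities, we find for every $\alpha>0$
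\begin{equation}\label{mult}
\Big|\int_{M_0}\theta\varphi\varphi'\,dV_g\Big|\le C_\alpha e^{\alpha\Lambda}\|\theta\|_*\|\varphi\|\,\|\varphi'\|,\qquad\varphi,\varphi'\in H^m(M).
\end{equation}
We may take $\varphi'=1$ here. We claim that for large $\Lambda$
\begin{equation}\label{apriori}
\|\varphi\|\le C\Big(\|\tilde L\varphi\|_{H^*}+\sum_{p\in F}|\langle\tilde L\psi_p,\varphi\rangle|\Big),\qquad\varphi\in H.
\end{equation}

If not, there are $\Lambda_i\to\infty$ and $\varphi_i$ with $\|\varphi_i\|=1$ for which the expression in parentheses tends to zero. We may assume that $\varphi_i\to\varphi$ weakly in $H^m(M)$ and strongly in every $L^q$, $q<\infty$. By \eqref{negl}, $L_v\varphi=0$ in $M\setminus F$. Because $n=2m$, the space $C_c^\infty(M\setminus F)$ is dense in $H^m(M)$. Hence $L_v\varphi=0$ in $M$, and $\varphi\in H^n(M)$.

By \eqref{negl} and \eqref{mult} we also get $\int_M\sigma_p\varphi\,dV_g=0$. Testing \eqref{fund} with $\varphi$ gives
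$$\kappa\varphi(p)+\int_M\sigma_p\varphi\,dV_g=\int_M\chi_p\log\frac1r\;L_v\varphi\,dV_g=0.$$
So $\varphi$ vanishes on $F$, and $\varphi\equiv0$ by Lemma \ref{cone}(b).

Integration by parts and interpolation give G\aa rding's inequality in the form
$$\langle P\varphi_i,\varphi_i\rangle\ge\tfrac12\|\nabla^m\varphi_i\|_{L^2}^2-C\|\varphi_i\|_{L^2}^2.$$
The integrals of $V\varphi_i^2$ and of $(\tilde V-V-W)\varphi_i^2$ over $M_0$ tend to zero. By Lemma \ref{hardy}, $\int|W|\varphi_i^2\le\frac14\|\nabla^m\varphi_i\|_{L^2}^2$. Therefore
$$o(1)=\langle\tilde L\varphi_i,\varphi_i\rangle\ge\tfrac14\|\nabla^m\varphi_i\|_{L^2}^2-o(1)=\tfrac14-o(1),$$
a contradiction. This proves \eqref{apriori}.

Estimate \eqref{apriori} says that the adjoint of the map
$$H\times\R^F\to H^*,\qquad(z,b)\mapsto\tilde Lz+\sum_pb_p\tilde L\psi_p,$$
is bounded below. So this map has a linear right inverse whose norm is bounded independently of $\Lambda$. Given $\theta$ with $\|\theta\|_*<\infty$, let $(z,b)$ be its image under the right inverse, and put $T\theta:=z+\sum_pb_p\psi_p$. Then $\tilde LT\theta=\theta$ in $M_0$, and by \eqref{mult}
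$$\|z\|+|b|\le C_\alpha e^{\alpha\Lambda}\|\theta\|_*.$$

Let $x\in M_1$ and $\tau=e^{-3\Lambda}$. For large $\Lambda$ we have $B(x,\tau)\subset M_0$ and $\tau^n|\tilde V|\le1$ on $M_0$. The interior $L^q$ estimate for $P$, rescaled to this ball, gives
$$|z(x)|\le C_q\big(\tau^{-n/q}\|z\|_{L^q}+\|\theta\|_*+|b|\big).$$
Choosing $q$ large and $\alpha$ small, we conclude that for large $\Lambda$
\begin{equation}\label{Test}
\sup_{M_1}|T\theta|\le e^{\Lambda/12}\|\theta\|_*.
\end{equation}

\medskip
\noindent\emph{Step 3: The nonlinear problem.} On the ball $\{|y|\le e^{-\Lambda/5}\}$ of $L^\infty(M_1)$ consider the map
$$y\mapsto T\Big(-\D(\tilde u)+\mathbf 1_{M_1}fe^{n\tilde u}(e^{ny}-1-ny)\Big)\Big|_{M_1}.$$
By \eqref{negl}, \eqref{Test} and the bound $\|\tilde V\|_*\le C\Lambda^n$, its values have norm at most
$$C\Lambda^Ce^{\Lambda/12}\big(e^{-\Lambda/3}+e^{-2\Lambda/5}\big)=o(e^{-\Lambda/5}).$$
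Its Lipschitz constant is at most $C\Lambda^ne^{\Lambda/12-\Lambda/5}=o(1)$. So for large $\Lambda$ it has a fixed point $y$. The function $w:=\tilde u+y$ is bounded on $M_1$ and solves $\D(w)=0$ there, hence it is smooth in $M_1$.

Let $u'\in C^\infty(M)$ be any function that agrees with $w$ outside the balls $B(p,\rho_pe^{3/(2\Lambda)})$, and set
$$a_p=\rho_pe^{2/\Lambda},\qquad a_p'=\rho_pe^{3/\Lambda},\qquad a_p''=\rho_pe^{4/\Lambda}.$$

\medskip
\noindent\emph{Step 4: Conclusion.} For large $\Lambda$ the radii are smaller than $\rho_0$, and the balls $\overline B(p,a_p'')$ are disjoint and contained in $U$. By construction $\supp\D(u')\subset U'$.

Let $\varphi$ solve $L_{u'}\varphi=0$ on $M$ and vanish on $U'$. Then $\varphi\in C_c^\infty(M_1)$, and
$$\tilde L\varphi=\theta\varphi\quad\text{in }M_0,\qquad\theta:=\mathbf 1_{M_1}\tilde V(e^{ny}-1),\qquad\|\theta\|_*\le C\Lambda^ne^{-\Lambda/5}.$$
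Since $\varphi$ has compact support in $M_0$, we also have
$$\langle\tilde L\psi_p,\varphi\rangle=\langle\psi_p,\tilde L\varphi\rangle=\int_{M_0}\theta\psi_p\varphi\,dV_g.$$
By \eqref{mult}, the right-hand side of \eqref{apriori} is at most $\frac12\|\varphi\|$ for large $\Lambda$. Thus $\varphi\equiv0$, and (i) holds.

Outside the balls $B(p,\rho_p^{1/2})$ we have $|u'-v|\le\Lambda\max_p\rho_p+e^{-\Lambda/5}$. This bound and the sum of the radii both tend to zero. Together with Lemma \ref{cone}(c), this gives (ii).

On $A_p$ we have $3/\Lambda\le t\le4/\Lambda$. By \eqref{Theta} and \eqref{Thetab} below,
$$re^{u'}=\Theta(t)\,e^{\eta+v_p-v_p(p)+y}\ge e^{-10}\ell_p\Lambda\quad\text{on }A_p.$$
A curve crossing $A_p$ therefore has length at least $\int re^{u'}|dt|\ge e^{-10}\ell_p$. The volume of $A_p$ is at least $c\,\ell_p^n\Lambda^{n-1}$, which tends to infinity. This gives (iii), with $c_n=e^{-10}c_1^{1/n}$. \hfill$\square$

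\subsection{Two auxiliary lemmas}

In both lemmas $|\gamma|\le\frac14$, $\Lambda\ge4$, $\ell>0$ and $\lambda\in\R$, and $\Theta$ is the function defined in \eqref{Theta}. For $0\le t\le1$ we have $(1-e^{-2})t\le1-e^{-2t}\le2t$, and hence
\begin{equation}\label{Thetab}
\ell\Lambda e^{-2\Lambda t}\le\Theta(t)\le\ell\Lambda e^{-\Lambda t/2}.
\end{equation}

\begin{lemma}\label{ode}
There is $c_1=c_1(n)>0$ such that the following holds if $|\lambda|\ell^n\le c_1$. The equation $\A\eta=\lambda\Theta^ne^{n\eta}$ has a solution on $[0,1]$ with zero Cauchy data at $t=1$, and
$$|\eta|\le1,\qquad|\eta^{(j)}|\le C\Lambda^j\quad(0\le j\le n).$$
For every $\zeta\in C([0,1])$, the solution of $\A\xi=n\lambda\Theta^ne^{n\eta}(\xi+\zeta)$ with zero Cauchy data at $t=1$ satisfies $|\xi^{(j)}|\le C\Lambda^j\max|\zeta|$ for $0\le j\le n$. Here $C=C(n)$.
\end{lemma}

\begin{proof}
The operator $\A$ has constant coefficients in $t$. The solution of $\A\eta=\theta$ with zero Cauchy data at $t=1$ is
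$$\eta(t)=\int_t^1k(\tau-t)\theta(\tau)\,d\tau,$$
where $k$ is smooth and vanishes to order $n-1$ at $0$. If $|\theta|\le B\Lambda^ne^{-n\Lambda t/2}$, then for $j\le n-1$
$$|\eta^{(j)}(t)|\le CB\Lambda^n\int_0^\infty\tau^{n-1-j}e^{-n\Lambda\tau/2}\,d\tau\le CB\Lambda^j.$$
The equation gives the same bound for $j=n$. By \eqref{Thetab}, if $c_1$ is small, the integral form of the first equation maps $\{|\eta|\le1\}$ into itself and has Lipschitz constant at most $\frac12$. The integral form of the second equation is likewise a contraction of $C([0,1])$, with constant at most $\frac12$. The derivative bounds follow from the displayed estimate.
\end{proof}

\begin{lemma}\label{hardy}
After decreasing $c_1(n)$ if necessary, the following holds. Let $|\lambda|\ell^n\le c_1$, $t=\log(r/\rho)$ and $W=n\lambda r^{-n}\Theta^ne^{n\eta}$. For all sufficiently small $\rho$ and all $\varphi\in H_0^m(M\setminus\overline B(p,\rho))$,
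$$\int_{\{\rho<r<e\rho\}}|W|\varphi^2\,dV_g\le\frac14\int_{\{\rho<r<e\rho\}}|\nabla^m\varphi|^2\,dV_g.$$
\end{lemma}

\begin{proof}
By \eqref{Thetab} and the inequality $r-\rho\le rt$,
$$|W|\le C(n)c_1(rt)^{-n}\le C(n)c_1(r-\rho)^{-2m}.$$
By density we may assume that $\varphi$ is smooth and vanishes near $\overline B(p,\rho)$. Along each radial geodesic we have $\partial_r^m\varphi=\nabla^m\varphi(\partial_r,\dots,\partial_r)$. Applying the one-dimensional Hardy inequality $m$ times gives
$$\int_\rho^{e\rho}\frac{\varphi^2}{(r-\rho)^{2m}}\,dr\le C(n)\int_\rho^{e\rho}|\nabla^m\varphi|^2\,dr.$$
For small $\rho$, the volume density in polar coordinates on the collar is comparable to $\rho^{n-1}$, with constants depending only on $n$. Integrating over the directions proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{iter}

We prove a slightly more general statement. \emph{If $(u_0,U_0)$ is admissible and $u_0$ is bounded below, there are $E\subset U_0$ and $u$ as in Theorem \ref{main}, where now $|u-u_0|\le\delta$ outside the exceptional balls, and these balls are centered in $U_0$.} Theorem \ref{main} is the case $(u_0,U_0)=(0,M)$. We may assume that $\delta\le1$. We may also assume that $h(\tau)\ge1/|\log\tau|$ for small $\tau$, so that $\mathcal H^h(E)=0$ implies $\dim_HE=0$.

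Choose non-empty, connected, compact smooth domains $\Omega_k$ exhausting $M$, with $M\setminus U_0\subset\Omega_0$ and $\Omega_k\subset\operatorname{int}\Omega_{k+1}$. If $M$ is closed, take $\Omega_k=M$ for all $k$; the doubling and the cut-off below are then unnecessary.

\medskip
\noindent\emph{Step 1: The induction.} Suppose that $(u_k,U_k)$ is admissible and that $M\setminus U_k\subset\Omega_k$. By doubling a larger domain, embed a neighborhood of $\Omega_{k+3}$ isometrically in a closed manifold $\hat M$. Extend $f$ and $u_k$ smoothly from $\Omega_{k+3}$ to $\hat M$, and let $\hat U$ be the complement in $\hat M$ of the compact set $M\setminus U_k$. Then $(u_k,\hat U)$ is admissible on $\hat M$.

Apply Theorem \ref{step} with a number $\ve_k$ specified below. Choose $s_k>0$ not exceeding the resulting $s$, any finite $s_k$-dense set $F_k\subset\hat U$, and any $\rho_0\le\ve_k$ with
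\begin{equation}\label{gauge}
\#F_k\cdot h(2\rho_0)\le2^{-k}.
\end{equation}
We obtain a pair $(u',U')$. Let $\chi$ be a cut-off function with values in $[0,1]$, equal to $1$ near $\Omega_{k+1}$ and supported in $\operatorname{int}\Omega_{k+2}$. Define on $M$
$$u_{k+1}:=\chi u'+(1-\chi)u_k,\qquad U_{k+1}:=M\setminus(\Omega_{k+1}\setminus U').$$
Near the compact set $\Omega_{k+1}\setminus U'$ we have $u_{k+1}=u'$, so $\supp\D(u_{k+1})\subset U_{k+1}$. A solution of $L_{u_{k+1}}\varphi=0$ supported in this compact set is also a solution of $L_{u'}\varphi=0$ on $\hat M$ vanishing on $U'$, so it is zero. Thus $(u_{k+1},U_{k+1})$ is admissible. By (i),
\begin{equation}\label{nest}
U_{k+1}\subset U_k,\qquad\overline U_{k+1}\cap\operatorname{int}\Omega_{k+1}\subset U_k.
\end{equation}

For $p\in F_k\cap\Omega_k$ we call $B(p,a_p)$ a \emph{core} and $A_p$ a \emph{shell} of generation $k$. We impose the following conditions.
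\begin{itemize}
\item[(1)] $\ve_k\le2^{-k-1}\delta$ and $s_k\le2^{-k}$. Moreover $2\ve_k<\dist(\Omega_j,M\setminus\Omega_{j+1})$ for $j\le k+2$.
\item[(2)] $\ve_k$ is smaller than the distance from $U_k$ to every shell of an earlier generation.
\item[(3)] $\ve_k$ and $s_k$ are smaller than one tenth of the radius of every core of generation $k-1$.
\end{itemize}
By (1), the shells of generation $k$ lie in $\operatorname{int}\Omega_{k+1}$. They are contained in $U_k$ and are disjoint from $\overline U_{k+1}$. Hence (2) can be met at all later steps, and shells of different generations are disjoint.

By (ii) and (1),
\begin{equation}\label{close}
|u_{k+1}-u_k|\le\ve_k\quad\text{on }M\setminus Z_k,
\end{equation}
where $Z_k$ is a finite union of balls of $M$, centered in $U_k$, whose radii add up to at most $\ve_k$.

\medskip
\noindent\emph{Step 2: The limit.} Let $E:=\bigcap_kU_k$. By \eqref{nest}, $E=\bigcap_k\overline U_k$, so $E$ is closed. For each $j$ and all $k>j$, the set $E\cap\Omega_j$ is covered by the cores of generation $k$. Then \eqref{gauge} gives $\mathcal H^h(E)=0$. By (3), every core contains the closures of two disjoint cores of the next generation. Therefore every core contains at least two points of $E$. It follows that $E$ is non-empty and has no isolated points.

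A compact subset of $M\setminus E$ has positive distance from some $U_j$, so it does not meet $Z_k$ for large $k$. By \eqref{close}, $u_k$ converges locally uniformly on $M\setminus E$ to a function $u$. On each such compact set $\D(u_k)=0$ for large $k$. Hence $u$ is a continuous weak solution of \eqref{eq}, and it is smooth by elliptic regularity. Moreover $|u-u_0|\le\delta$ outside $Z:=\bigcup_kZ_k$, and the radii of the balls in $Z$ add up to at most $\delta$.

By (2), a shell $A_p$ of generation $k$ does not meet $Z_j$ for $j>k$. So $|u-u_{k+1}|\le1$ on $A_p$. By (iii), crossing $A_p$ requires $g_u$-length at least
\begin{equation}\label{width}
e^{-1}c_n(1+|f(p)|)^{-1/n}.
\end{equation}

\medskip
\noindent\emph{Step 3: Completeness.} Let $\Gamma:[0,1)\to M\setminus E$ be a locally Lipschitz curve that leaves every compact subset of $M\setminus E$. We must show that its $g_u$-length is infinite.

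Suppose first that $\Gamma$ is unbounded in $(M,g)$. The $1$-Lipschitz function $d_g(\cdot,\Gamma(0))$ maps $\Gamma$ onto $[0,\infty)$, and it maps $Z$ onto a set of measure at most $2\delta$. So the part of $\Gamma$ outside $Z$ has infinite $g$-length. On that part $u\ge\inf u_0-\delta$, and the claim follows.

Suppose now that $\Gamma$ is bounded. Since $g$ is complete, $\Gamma$ accumulates at some point $x\in E$. For every large $k$, the point $x$ lies in a core $B(p_k,a_{p_k})$ of generation $k$. These cores and their shells shrink to $x$. Hence for large $k$ the point $\Gamma(0)$ lies outside $\overline B(p_k,a_{p_k}'')$, while $\Gamma$ enters the core. So $\Gamma$ crosses the shell $A_{p_k}$. These shells are pairwise disjoint and $f(p_k)\to f(x)$. By \eqref{width}, the length of $\Gamma$ is infinite. \hfill$\square$

\section{Proof of Theorem \ref{generic}}

We first show that the construction can be started in any open set.

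\begin{lemma}\label{start}
Under the assumptions of Theorem \ref{generic}, for every non-empty open set $U_0\subset M$ there is $u_0$ such that $(u_0,U_0)$ is admissible.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(U_0)$ with $\chi\ge0$ and $\chi\not\equiv0$. By assumption the form $\int_M\chi\varphi^2dV_g$ is positive definite on $\ker P$. So for every $\theta\in C^0(M)$ there is a unique $\sigma(\theta)\in\chi\cdot\ker P$ such that $\theta+\sigma(\theta)\perp\ker P$. Let $S_0\theta$ be the solution of $PS_0\theta=\theta+\sigma(\theta)$ that is orthogonal to $\ker P$. The operator $S_0$ is linear and bounded on $C^0(M)$.

For large $\lambda$, the map
$$z\mapsto S_0\big(e^{-n\lambda}fe^{nz}-Q_g\big)$$
is a contraction of the closed unit ball centered at $-S_0Q_g$. Let $z$ be its fixed point and put $u_0:=z-\lambda$. Since $P1=0$, we have $\D(u_0)\in\chi\cdot\ker P$. So $u_0$ is smooth and $\supp\D(u_0)\subset U_0$.

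As $\lambda\to\infty$, the potential $nfe^{nu_0}$ tends to zero uniformly. Suppose that along a sequence $\lambda\to\infty$ there were non-zero elements of $\ker L_{u_0}$ vanishing on $U_0$. After normalization, a subsequence would converge uniformly to a non-zero element of $\ker P$ vanishing on $U_0$. This is excluded by assumption.
\end{proof}

\noindent\emph{Proof of Theorem \ref{generic} (completed).} In the Banach--Mazur game, two players alternately choose non-empty open sets
$$O_0\supset O_0'\supset O_1\supset O_1'\supset\cdots$$
in $\mathcal K(M)$. A set $\mathcal G\subset\mathcal K(M)$ is residual if and only if the second player can always ensure that $\bigcap_kO_k'\subset\mathcal G$, see \cite[Theorem 8.33]{Kec}. We describe such a strategy for the set $\mathcal G$ of those $E$ for which \eqref{eq}--\eqref{compl} is solvable. It consists in running the construction of Section \ref{iter} with $\Omega_k=M$.

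Finite sets are dense in $\mathcal K(M)$. So $O_k$ contains a $d_H$-ball of some radius $\alpha_k>0$ around a finite set $F_{k-1}$. We shall construct an admissible pair $(u_k,U_k)$ in which $U_k$ is a union of balls of radii less than $\alpha_k$, one centered at each point of $F_{k-1}$. For $k=0$ we use Lemma \ref{start}.

Given such a pair, choose $\ve_k$ and $s_k$ as in Section \ref{iter}, with $s_k<\alpha_k$, and answer
$$O_k':=\Big\{K\in\mathcal K(M):\ K\subset U_k,\ \ \max_{x\in\overline U_k}\dist(x,K)<s_k\Big\}.$$
This set is open and non-empty. It is contained in $O_k$, because its elements satisfy $d_H(K,F_{k-1})<\alpha_k$.

The opponent now chooses $O_{k+1}\subset O_k'$. The finite set $F_k\in O_{k+1}$ is then contained in $U_k$ and is $s_k$-dense. We carry out step $k$ of the construction with this $F_k$ and with $\rho_0<\alpha_{k+1}$. This produces $(u_{k+1},U_{k+1})$ as required.

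By Section \ref{iter}, the set $E=\bigcap_kU_k$ belongs to $\mathcal G$. If $K\in\bigcap_kO_k'$, then $K\subset E$, and $E$ lies within distance $s_k$ of $K$ for every $k$. Since $s_k\to0$, we get $K=E$. Thus $\mathcal G$ is residual.

For the last assertion, intersect the three residual sets corresponding to $f\equiv1$, $f\equiv0$ and $f\equiv-1$. All other constants are obtained by scaling the metric. \hfill$\square$

\section{Applications and open questions}

\paragraph{Singular sets of every dimension}
Let $M$ be closed and let $K\subsetneq M$ be any closed set. Apply Theorem \ref{main} on each component of $M\setminus K$, starting from a complete conformal metric. We obtain a closed set $E\supset K$ with $\dim_H(E\setminus K)=0$ and a solution of \eqref{eq}--\eqref{compl}. In particular, for every $f$, each number in $[0,n]$ is the Hausdorff dimension of a singular set.

\paragraph{Entire solutions are limits of complete solutions}
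Let $w$ solve $(-\Delta)^mw=\lambda e^{nw}$ in $\R^n$, for instance one of the solutions in Theorem A, and let $R>0$. Regard $\R^n$ as $S^n$ minus a point. Choose $u_0\in C^\infty(S^n)$ with $e^{2u_0}g_{S^n}=e^{2w}|dx|^2$ on $B_{2R+1}$, and put $U_0=S^n\setminus\overline B_{2R}$. The operator $L_{u_0}$ has analytic coefficients in $B_{2R+1}$, so $(u_0,U_0)$ is admissible for $f\equiv\lambda$.

Section \ref{iter} now gives a complete conformal metric with $Q\equiv\lambda$ on the complement of a Cantor set $E\subset U_0$. By taking $\delta$ small, its conformal factor can be made as close as we like to $w$ on $B_R$, uniformly and hence in every $C^k$ norm on smaller balls. So completeness on the complement of some Cantor set imposes no local constraint beyond those satisfied by all entire solutions.

\paragraph{Volume and scalar curvature}
By Theorem \ref{step}(iii), every shell has $g_u$-volume at least $e^{-n}$. So our metrics have infinite volume in every neighborhood of every point of $E$. If $M$ is closed, $n=4$ and $f\ge0$, Theorem C shows that their scalar curvature is negative somewhere. How far can the sign condition in Theorem C be weakened before Cantor sets appear?

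\paragraph{Isolated singularities}
Our method does not allow $E$ to be prescribed arbitrarily, and it does not produce isolated singular points. Behind each shell we cut off the solution and distribute the error among new points. In particular, we do not decide whether $\R^n$ itself carries a complete conformal metric of non-zero constant $Q$-curvature. The natural candidate is the equation $\Delta^mu=-e^{nu}$, whose radial solutions exist globally \cite{Mar}, \cite{HY}. It corresponds to $Q>0$ on $\R^6$ and to $Q<0$ on $\R^4$.

\paragraph{Odd dimensions}
For odd $n$ the critical operator is nonlocal, and the cut-off used behind the shells is not available. We do not know whether Theorem \ref{main} has an analogue on odd-dimensional spheres.

\begin{thebibliography}{GJMS}
\small
\bibitem[Bra]{Bra} \textsc{T. Branson} \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.
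\bibitem[CQY]{CQY} \textsc{S-Y. A. Chang, J. Qing, P. Yang} \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. \textbf{142} (2000), 65--93.
\bibitem[FM]{FM} \textsc{H. Fang, B. Ma} \emph{Constant $Q$-curvature metrics on conic 4-manifolds}, Adv. Calc. Var. \textbf{15} (2022), 235--264.
\bibitem[FG]{FG} \textsc{C. Fefferman, C. R. Graham} \emph{$Q$-curvature and Poincar\'e metrics}, Math. Res. Lett. \textbf{9} (2002), 139--151.
\bibitem[For]{For} \textsc{F. Forstneri\v c} \emph{The Calabi--Yau problem for minimal surfaces with Cantor ends}, Rev. Mat. Iberoam. \textbf{39} (2023).
\bibitem[GJMS]{GJMS} \textsc{C. R. Graham, R. Jenne, L. Mason, G. Sparling} \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992), 557--565.
\bibitem[HY]{HY} \textsc{X. Huang, D. Ye} \emph{Conformal metrics in $\R^{2m}$ with constant $Q$-curvature and arbitrary volume}, arXiv:1504.00565.
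\bibitem[Hyd]{Hyd} \textsc{A. Hyder} \emph{Conformally Euclidean metrics on $\R^n$ with arbitrary total $Q$-curvature}, Anal. PDE \textbf{10} (2017), 635--652.
\bibitem[HS]{HS} \textsc{A. Hyder, Y. Sire} \emph{Singular solutions for the constant $Q$-curvature problem}, arXiv:1911.11891.
\bibitem[JSY]{JSY} \textsc{A. Jevnikar, Y. Sire, W. Yang} \emph{Prescribing $Q$-curvature on even-dimensional manifolds with conical singularities}, arXiv:2206.06006.
\bibitem[JLW]{JLW} \textsc{X. Jiang, M. Li, Z. Wang} \emph{Bonnet--Myers type theorems for $Q$-curvature on four-manifolds}, arXiv:2607.25343.
\bibitem[Kec]{Kec} \textsc{A. Kechris} \emph{Classical Descriptive Set Theory}, Springer (1995).
\bibitem[Li]{Li} \textsc{M. Li} \emph{Obstructions to prescribed $Q$-curvature of complete conformal metrics on $\R^n$}, arXiv:2401.03457.
\bibitem[LM]{LM} \textsc{M. Li, B. Ma} \emph{Existence of complete conformal metrics on $\R^n$ with prescribed $Q$-curvature}, arXiv:2503.23689.
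\bibitem[Lin]{Lin} \textsc{C-S. Lin} \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.
\bibitem[LN]{LN} \textsc{C. Loewner, L. Nirenberg} \emph{Partial differential equations invariant under conformal or projective transformations}, in: Contributions to Analysis, Academic Press (1974), 245--272.
\bibitem[MQ]{MQ} \textsc{S. Ma, J. Qing} \emph{Linear potentials and applications in conformal geometry}, arXiv:2209.02823.
\bibitem[Mar]{Mar} \textsc{L. Martinazzi} \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature and large volume}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 969--982.
\bibitem[Nad]{Nad} \textsc{N. Nadirashvili} \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. \textbf{126} (1996), 457--465.
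\bibitem[NO]{NO} \textsc{K. Nomizu, H. Ozeki} \emph{The existence of complete Riemannian metrics}, Proc. Amer. Math. Soc. \textbf{12} (1961), 889--891.
\bibitem[SY]{SY} \textsc{R. Schoen, S-T. Yau} \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.
\bibitem[Tay]{Tay} \textsc{M. Taylor} \emph{Partial Differential Equations II}, Springer (1996).
\end{thebibliography}
\end{document}
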